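# Exact rigidity and dimension breaking for symmetric water waves near shear flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seth, Varholm, Wahlén and Weber proved that curves of symmetric doubly periodic capillary-gravity waves bifurcating from a non-uniform, non-stagnant shear flow are two-dimensional to leading order. They conjectured that three-dimensional waves do not appear at higher order either. We show that the answer is governed by a second dispersion relation. Under explicit conditions, which include avoiding its roots, every symmetric solution near the shear flow is a parallel flow or is exactly two-dimensional. For a large class of profiles the relation has roots, and there we construct truly three-dimensional waves. So the conjecture is false in general.

## 1. Introduction and results

Fix $g,\sigma,d>0$ and periods $\lambda_i=2\pi/\kappa_i$, $i=1,2$. With $\wp$ the dynamic pressure, the steady water wave problem in $\{-d<x_3<\eta(x_1,x_2)\}$ is
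$$
\begin{gathered}
(u\cdot\nabla)u+\nabla\wp=0,\qquad \operatorname{div}u=0,\qquad u\text{ tangent to the boundary},\\
\wp=g\eta-\sigma\operatorname{div}\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}\quad\text{on }x_3=\eta .
\end{gathered}\tag{1}
$$
Let $R_j$ be the reflection of $x_j$. As in [SVWW], a solution is *symmetric* if it has periods $\lambda_1,\lambda_2$, the functions $\eta,\wp$ are even in $x_1$ and $x_2$, and $u\circ R_j=(-1)^jR_ju$ for $j=1,2$. We call it

- *parallel* if $u=u_1(x_2,x_3)e_1$ and $\eta$ is constant;
- *two-dimensional* if it is independent of $x_2$ and $u_2=0$;
- *truly three-dimensional* if $\eta$ depends on both $x_1$ and $x_2$.

Throughout, $U\in C^\infty([-d,0])$ is **positive and non-constant**, and is extended smoothly past $0$. Negative $U$ is covered by $u\mapsto-u$. The distance of a solution from the shear flow $U(x_3)e_1$ is $\|u-Ue_1\|_{C^4}+\|\eta\|_{C^4}$.

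### Previous results

The best known result is [SVWW, Theorem 3.1]. Along any $C^2$ curve of symmetric $C^2$ solutions through the shear flow, the first-order term of $u_2$ vanishes, and those of $u_3,\wp,\eta$ are independent of $x_2$. The authors conjecture that truly three-dimensional waves do not appear at higher order. They also leave open whether there are waves not lying on curves, such as Cantor families. Li and Yang [LY] prove the same leading-order statement for hydroelastic waves. Wahlén [W] proves exact rigidity for solutions whose vorticity is exactly constant.

Doubly periodic waves are known to bifurcate from uniform flows [RS, SVW] and from Beltrami flows [LSW, HTW]. To my knowledge none were known to bifurcate from a non-uniform flow $U(x_3)e_1$, a question raised in [H+].

### Two dispersion relations

Put $b=U'/U$. For $\kappa>0$ let $P_\kappa$ solve
$$P_\kappa''=2bP_\kappa'+\kappa^2P_\kappa,\qquad P_\kappa(-d)=1,\quad P_\kappa'(-d)=0 .$$
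Then $P_\kappa,P_\kappa'>0$ on $(-d,0]$. Set $q_\kappa=P_\kappa'/P_\kappa$ and $\mathbb N=\{1,2,\dots\}$. The set of linear modes is
$$N=\{(k,l)\in\kappa_1\mathbb N\times\kappa_2\mathbb N_0:\ (g+\sigma\kappa^2)q_\kappa(0)=k^2U(0)^2,\ \ \kappa^2=k^2+l^2\}.$$
By [SVWW, Lemmas 4.1 and 4.2], $q_\kappa(0)/\kappa\to1$ as $\kappa\to\infty$, the set $N$ is finite, and distinct modes have distinct $k$.

A mode $(k,0)$ is called *planar*. It satisfies
$$(g+\sigma k^2)q_k(0)=k^2U(0)^2 .\tag{2}$$
For a root $k>0$ of (2), write $P=P_k$, $q=q_k$ and
$$a=1+k^{-2}bq .$$
Consider the system
$$f'=am,\qquad m'=\Big(\ell^2+k^2-\frac{k^2b}{q}\Big)f\qquad\text{on }(-d,0),\tag{3}$$
$$m(-d)=0,\qquad m(0)=\frac{k^2U(0)^2}{g+\sigma(k^2+\ell^2)}\,f(0).\tag{4}$$
If $U'(-d)=0$, then $b/q$ is smooth, and we let $\Sigma$ be the set of $\ell>0$ for which (3)–(4) has a nonzero solution. If $U'(-d)\ne0$, we put $\Sigma=\emptyset$.

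### New results

**Theorem 1 (exact rigidity).**

(a) If $N$ contains no planar mode, then every symmetric solution sufficiently close to the shear flow is parallel.

(b) If $N=\{(k,0)\}$, $\Sigma\cap\kappa_2\mathbb N=\emptyset$ and $a>0$ on $[-d,0]$, then every symmetric solution sufficiently close to the shear flow is parallel or two-dimensional.

No curve of solutions is assumed, so Cantor families of three-dimensional waves are excluded too. Without the sign condition on $a$ we have the following.

**Theorem 2 (rigidity to all orders).** Let $N=\{(k,0)\}$ and $\Sigma\cap\kappa_2\mathbb N=\emptyset$. Consider a family of symmetric solutions, jointly $C^\infty$ in space and a parameter $\tau$, which equals the shear flow at $\tau=0$. Then either $(\partial_1u,u_2,u_3,\nabla\eta)$ or $(\partial_2u,u_2,\partial_2\eta)$ vanishes to infinite order at $\tau=0$.

Call $U$ *even at the bed* if all its odd-order derivatives vanish at $-d$.

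**Theorem 3 (three-dimensional waves).** Let $U$ be even at the bed, $N=\{(k,0)\}$ and $a>0$ on $[-d,0]$. Suppose $\Sigma\cap\kappa_2\mathbb N\neq\emptyset$, and let $\ell$ be its largest element. For every integer $r\ge5$ there is a family of symmetric solutions, jointly $C^r$ in space and two small parameters $(\epsilon,s)$, which equals the shear flow at $(0,0)$ and satisfies
$$\eta=\epsilon\cos kx_1+O(|\epsilon|\varrho),\qquad \partial_2\eta=-\epsilon s\,\ell\cos kx_1\sin\ell x_2+O(|\epsilon s|\varrho),$$
where $\varrho=|\epsilon|+|s|$. The solutions are truly three-dimensional when $\epsilon s\ne0$. The constants $g,\sigma,d,\lambda_1,\lambda_2$ are fixed along the family.

Thus, under the hypotheses in the first sentence of Theorem 3, rigidity holds **if and only if** $\Sigma\cap\kappa_2\mathbb N=\emptyset$. The next result makes the hypotheses easy to check.

**Proposition 4.** In (i)–(iii), let $k>0$ solve (2).

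(i) If $U'\ge0$, or if $U''\ge-k^2U$, then $a>0$.

(ii) $\Sigma$ has no finite accumulation point. If $a>0$, it has at most two elements.

(iii) If $a>0$ and $U'\le0$, then $\Sigma=\emptyset$. If $U'\ge0$ and $U'(-d)=0$, then $\Sigma\neq\emptyset$.

(iv) If $g\int_{-d}^0U^{-2}<1$, then (2) has a largest positive root $k$. For $\kappa_1=k$ and any $\kappa_2$, we have $N=\{(k,0)\}$.

For example, if $U$ is affine and $|N|\le1$, then Theorem 1 applies, with no restriction on the vorticity of the perturbation.

**Corollary 5 (the conjecture fails).** Let $U$ be nondecreasing and even at the bed, with $g\int_{-d}^0U^{-2}<1$. An example is $U=1+(x_3+1)^2$ with $g=d=1$ and any $\sigma>0$. For suitable periods there is a curve satisfying all hypotheses of [SVWW, Theorem 3.1] whose members, apart from the shear flow, are all truly three-dimensional.

*Proof.* Take $\kappa_1=k$ as in (iv) and $\kappa_2=\max\Sigma$. Set $s=\epsilon$ in Theorem 3. The flattened variables of [SVWW] are jointly $C^4$, so they form a $C^2$ curve in $C^2$. Finally, $\partial_2\eta=-\epsilon^2\ell\cos kx_1\sin\ell x_2+O(\epsilon^3)$. ∎

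**Scope.** We assume more smoothness than [SVWW]. We do not treat a planar mode coexisting with other modes, or periods with $\Sigma\cap\kappa_2\mathbb N\neq\emptyset$ outside the setting of Theorem 3.

**Method.** Reflection symmetry closes the streamlines, as in Lortz [L] and [SVW]. We label them by their mean position, following Andrews and McIntyre [AM]. As in Ebin and Marsden [EM], the Lagrangian equations lose no derivatives. Their average says that the mean speed and the wave intensity have parallel gradients. This condition survives at zero amplitude, and linearising the limiting problem gives (3). Related linear systems occur in Craik's formal theory of wave-induced longitudinal vortices [C].

## 2. Streamline coordinates

Let $\Omega=\mathbb T^2\times(-d,0)$, with coordinates $(x,y,z)$ and periods $\lambda_1,\lambda_2$. Write $\|\cdot\|_n$ for the $H^n(\Omega)$ norm. A bar denotes the mean in $x$, and $\Pi v=v-\bar v$. The operators $\partial_x^{-1}$ and $K=-\partial_x^{-2}$ act on functions of zero $x$-mean. Put
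$$\Lambda=g-\sigma(\partial_x^2+\partial_y^2),\qquad\gamma_0=U^{-2}.$$
For $h=h(y)$, let $\tilde h(y,z)$ be the harmonic function equal to $h$ at $z=0$ and to $0$ on the bed $z=-d$. We represent flows as
$$\Phi=\mathrm{id}+\zeta,\qquad \zeta=\epsilon\gamma KF+\tilde h\,e_3,\qquad u\circ\Phi=\gamma^{-1/2}\Phi_x .\tag{5}$$
Here $\gamma=\gamma(y,z)>0$, $\bar F=0$, and $F_3=0$ on the bed. The number $\epsilon\ne0$ is a free normalisation of $F$.

**Lemma 6.** Every symmetric solution close to the shear flow has the form (5), where $\Phi$ commutes with $R_1,R_2$ and $\epsilon F=\nabla\wp\circ\Phi$. As the distance to the shear flow tends to zero, $\zeta,\zeta_x,\epsilon F$ and $\gamma-\gamma_0$ tend to zero in $C^3$. The construction preserves joint smoothness in space and a parameter.

*Proof.* Let $\varphi_t$ be the flow of $u$, and let $A$ lie in the section $\{x_1=0\}$. Since $u_1>0$, the orbit of $A$ reaches $\{x_1=\lambda_1/2\}$ at a unique time $T(A)/2$. Symmetry gives $\varphi_{-t}A=R_1\varphi_tA$. Hence $\varphi_{T/2}A=\varphi_{-T/2}A+\lambda_1e_1$, and so $\varphi_{t+T}A=\varphi_tA+\lambda_1e_1$.

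Put $V=\lambda_1/T$ and $\Psi(x,A)=\varphi_{x/V(A)}A$. Then $\Psi-xe_1$ is periodic in $x$, and its first component is odd. The map $M(A)=\overline{(\Psi_2,\Psi_3)}$ preserves the bed and is $C^4$-close to the identity. It is therefore a diffeomorphism of the section onto $\{-d\le x_3\le h(x_2)\}$, with $h$ small in $C^4$. In particular $\tilde h$ is small in $C^3$.

Set $A(y,z)=M^{-1}(y,z+\tilde h)$, $\Phi=\Psi(x,A(y,z))$ and $\gamma=V(A(y,z))^{-2}$. Then $\bar\zeta=\tilde he_3$, and Euler's equation gives $\zeta_{xx}=-\gamma\nabla\wp\circ\Phi$. This is (5). The other claims follow from the construction, from $\Phi_x=\gamma^{1/2}u\circ\Phi$, and from $\nabla\wp=-(u\cdot\nabla)u$. ∎

Now let $\Phi$ be any map of the form (5) that is $C^1$-close to the identity. Its image lies between the bed and a graph $\eta$, and $u$ is tangent to the boundary. By the parametric formula for mean curvature, the divergence in the last line of (1) pulls back to
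$$(\partial_x^2+\partial_y^2)\zeta_3+\mathcal C(\zeta),\qquad \mathcal C(\zeta)=\sum_{i,j\le2}A^{ij}(\zeta_x,\zeta_y)\cdot\partial_i\partial_j\zeta\,\Big|_{z=0},$$
with $A^{ij}$ analytic and $A^{ij}(0)=0$. Also $(\operatorname{div}u)\circ\Phi=\gamma^{-1/2}\partial_x\log\det\nabla\Phi$. So, with $p=\wp\circ\Phi$, problem (1) is equivalent to
$$\mathrm dp=\epsilon F\cdot\mathrm d\Phi,\qquad \partial_x\det\nabla\Phi=0,\qquad \Lambda\zeta_3=p+\sigma\mathcal C(\zeta)\ \text{ on }z=0.\tag{6}$$

We split (6) into oscillating and mean parts. A closed one-form with zero $x$-mean is the differential of $\partial_x^{-1}$ of its $\mathrm dx$-component. We apply $\partial_x$ to the second equation and $\Lambda^{-1}\partial_x^2$ to the third. The oscillating part of (6) is then equivalent to $\Pi p=\epsilon\partial_x^{-1}(F\cdot\Phi_x)$ together with
$$L_\gamma F+\mathcal R(\zeta,\gamma)F=0.\tag{7}$$
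Here, with $\chi=\gamma KF_x$,
$$L_\gamma F=\Big(\operatorname{curl}F,\ \operatorname{div}(\gamma F),\ [\gamma F_3+\Lambda^{-1}\partial_xF_1]_{z=0}\Big),$$
$$\mathcal R(\zeta,\gamma)F=\Big(\Pi\sum_i\nabla F_i\times\nabla\zeta_i,\ \ -\partial_x\big[(\operatorname{cof}\nabla\Phi-I):\nabla\chi\big],\ \ \Lambda^{-1}\partial_x\big[F\cdot\zeta_x+\sigma\mathcal C'(\zeta)\chi\big]_{z=0}\Big),$$
and $\mathcal C'$ is the Fréchet derivative.

Define the *intensity* $E=\overline{F\cdot KF}$. Since $K$ is self-adjoint, the mean part of (6) is
$$\mathrm d\bar p=\epsilon^2\big(E\,\mathrm d\gamma+\tfrac12\gamma\,\mathrm dE\big),\qquad \Lambda h=\bar p|_{z=0}+\sigma\overline{\mathcal C(\zeta)}.\tag{8}$$
Taking exterior derivatives in (6) and (8), we find that every solution satisfies
$$\partial_iF\cdot\partial_j\Phi=\partial_jF\cdot\partial_i\Phi,\qquad \gamma_zE_y=\gamma_yE_z .\tag{9}$$

### Function spaces

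Let $\mathcal X^n$ consist of the $F\in H^n(\Omega;\mathbb R^3)$ with $\bar F=0$, $F_3=0$ on the bed, $F_1$ odd in $x$, and $F_2,F_3$ even in $x$. Let $\mathcal Y^n$ consist of the triples
$$(\omega,\rho,\vartheta)\in H^{n-1}(\Omega;\mathbb R^3)\times H^{n-1}(\Omega)\times H^{n-1/2}(\mathbb T^2)$$
with zero $x$-mean, $\operatorname{div}\omega=0$, and the $x$-parities of $L_\gamma F$. Put $[\zeta]_n=\|\zeta\|_n+\|\zeta_x\|_n$.

**Lemma 7.** For integers $n\ge1$, the operator $L_{\gamma_0}:\mathcal X^n\to\mathcal Y^n$ is Fredholm of index zero. Its kernel is spanned by the gradients of $P_\kappa\cos kx\cos ly$ and $P_\kappa\cos kx\sin ly$, where $(k,l)\in N$ and $\kappa^2=k^2+l^2$.

*Proof.* First, $F\mapsto(\operatorname{curl}F,\operatorname{div}F,F_3|_{z=0})$ is an isomorphism. Given $(\omega,\rho,\vartheta)$, the component $F_3\in H^n$ is determined by the Dirichlet problem for $\Delta F_3=\rho_z-(\operatorname{curl}\omega)_3$. Then $(F_1,F_2)$ is determined by its horizontal divergence $\rho-\partial_zF_3$ and horizontal curl $\omega_3$, since the zero horizontal frequency is absent. The field $\operatorname{curl}F-\omega$ is horizontal, with zero horizontal divergence and curl, so it vanishes. This also gives $\partial_z(F_1,F_2)\in H^{n-1}$.

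Up to factors $\gamma_0$, the operator $L_{\gamma_0}$ is a compact perturbation of this isomorphism. Its kernel consists of the $\nabla\psi$ with $\operatorname{div}(\gamma_0\nabla\psi)=0$, $\psi_z=0$ on the bed, and $\gamma_0\Lambda\psi_z+\psi_{xx}=0$ at $z=0$. Separating variables finishes the proof. ∎

In particular, if $N=\{(k,0)\}$, the same argument shows that $L_{\gamma_0}$ is an isomorphism on the $x$-harmonics other than $k$.

**Lemma 8.** For integers $n\ge3$ and $[\zeta]_n$ small, $\mathcal R(\zeta,\gamma)\in\mathcal L(\mathcal X^n,\mathcal Y^n)$ depends smoothly on $\zeta$ in the norm $[\cdot]_n$ and on $\gamma\in H^n$. It vanishes at $\zeta=0$. If $F,\gamma$ are bounded in $H^3$ and $[\zeta]_3$ is small, then
$$\|\partial_y(\mathcal RF)\|_{\mathcal Y^1}\lesssim[\zeta]_3\big(\|F_y\|_1+\|\gamma_y\|_1\big)+[\zeta_y]_1,\qquad \|\partial_y\mathcal C(\zeta)\|_{H^{-3/2}}\lesssim\|\zeta\|_3\|\zeta_y\|_1 .$$

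*Proof.* Since $\chi_x=-\gamma F$, all of $F,\zeta,\zeta_x,\chi,\chi_x$ lie in $H^n$. Every term of $\mathcal RF$ has a factor vanishing at $\zeta=0$.

Apart from $\Pi$, the first two components are polynomials in first derivatives of these five fields, and $H^{n-1}(\Omega)$ is an algebra. The first component is a curl, hence divergence free. The term $F\cdot\zeta_x$ lies in $H^n$.

Each term of $\partial_x(\mathcal C'(\zeta)\chi)$ is a smooth function of first tangential derivatives of $\zeta,\zeta_x,\chi,\chi_x$, times one second tangential derivative. It therefore lies in $H^{n-3/2}\cdot H^{n-5/2}\subset H^{n-5/2}(\mathbb T^2)$, and $\Lambda^{-1}$ gains two derivatives. This proves smoothness.

For the estimates, apply Leibniz' rule. In $\Omega$ use $H^2\cdot H^j\subset H^j$ for $j=0,1$. On $\mathbb T^2$ use $H^{3/2}\cdot H^t\subset H^t$ for $|t|\le3/2$, and its consequence by duality, $H^{1/2}\cdot H^{-1/2}\subset H^{-3/2}$. ∎

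## 3. The leading order and Theorem 1(a)

Evaluating the dynamic condition at the extrema of $\eta$ gives
$$g\operatorname{osc}\eta\le\operatorname{osc}\wp.\tag{10}$$
Hence a solution with $F=0$ is parallel. The next lemma extends the theorem of [SVWW] from curves to sequences. Its last step is the argument of their Lemma 5.1.

**Lemma 9.** Take a sequence of non-parallel symmetric solutions converging to the shear flow. Choose $\epsilon$ so that $\|F\|_3$ is bounded above and away from zero. Then a subsequence of $F$ converges in $H^3$ to a nonzero, $y$-independent element of $\ker L_{\gamma_0}$.

*Proof.* By (7) and Lemmas 6 and 8, $L_{\gamma_0}F\to0$ in $\mathcal Y^3$. By Lemma 7 and the symmetry in $y$, a subsequence converges in $H^3$ to
$$F^0=\nabla\sum_j\alpha_jP_j\cos k_jx\cos l_jy\ne0 .$$
Here $(k_j,l_j)$ runs through $N$, and $P_j$ is the corresponding profile. The $k_j$ are distinct, so the intensity of $F^0$ is
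$$E^0=\sum_j\frac{\alpha_j^2}{2k_j^2}\Big[(P_j'^2+k_j^2P_j^2)\cos^2l_jy+l_j^2P_j^2\sin^2l_jy\Big].$$
Passing to the limit in (9) gives $U'E^0_y=0$. Thus $U'H=0$, where
$$H=-E^0_{yy}|_{y=0}=\sum_j\frac{\alpha_j^2l_j^2}{k_j^2}\big(P_j'^2+(k_j^2-l_j^2)P_j^2\big),\qquad H'=4\sum_j\frac{\alpha_j^2l_j^2}{k_j^2}P_j'\,(k_j^2P_j+bP_j').$$

Suppose some $\alpha_jl_j\ne0$. Then $H'>0$ just above the bed, and at every zero of $U'$ in $(-d,0)$. If $H'(z_0)>0$, then $H\neq0$ in a punctured neighbourhood of $z_0$, so $U'=0$ near $z_0$. The zero set of $U'$ in $(-d,0)$ is therefore nonempty, open and closed. This is impossible, since $U$ is non-constant. ∎

If $N$ has no planar mode, no such limit exists. This proves Theorem 1(a).

## 4. The transverse problem

From now on $N=\{(k,0)\}$ and $F^0=\nabla(P\cos kx)$. Note that $P''+k^2P=2k^2aP$ and $\gamma_0'=-2b\gamma_0$. For functions $\phi(y,z)$ and $w(y,z)$ define
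$$
\begin{aligned}
T_1&=\gamma_0(\phi_{yy}-k^2\phi)+(\gamma_0\phi_z+P'w)_z-k^2Pw,\\
T_2&=aP'w+b\gamma_0(\phi+k^{-2}q\phi_z),\\
T_3&=\phi_z|_{z=-d},\\
T_4&=\big[\gamma_0\phi_z+P'w-k^2(g+\sigma k^2-\sigma\partial_y^2)^{-1}\phi\big]_{z=0}.
\end{aligned}
$$
The derivative of $L_\gamma F$ at $(F^0,\gamma_0)$ in the direction $(\nabla(\phi\cos kx),w)$ is $(0,T_1\cos kx,T_4\cos kx)$.

**Lemma 10.** Consider a single Fourier mode in $y$, of frequency $\ell\ge0$, with coefficients $(\phi,w)\in H^2(-d,0)\times H^1(-d,0)$.

If $U'(-d)\ne0$, then $T_1=T_2=T_3=0$ forces $\phi=w=0$.

If $U'(-d)=0$, the solutions of $T_1=T_2=T_3=0$ are smooth and are given by
$$\phi=Uf,\qquad w=-\frac{b}{UP'}\big(f+k^{-2}qm\big),\tag{11}$$
where $(f,m)$ solves (3) with $m(-d)=0$. For these solutions, $U(0)T_4$ is the left side minus the right side of the second condition in (4).

*Proof.* Put $f=\phi/U$ and $m=U(\gamma_0\phi'+P'w)$. Then $UP'w=m-f'-bf$, which gives $UT_2=am-f'$. When $T_2=0$, we obtain (11) and
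$$UT_1=m'-(\ell^2+k^2-k^2b/q)f.$$
Moreover $T_3=0$ is equivalent to $m(-d)=0$. This settles the case $U'(-d)=0$.

Let $b(-d)\ne0$. At the bed, $m=0$, $f'=am=0$ and $f'+bf=\phi'/U=0$, so $f=0$ there. Hence $|f(z)|\lesssim(z+d)\sup_{[-d,z]}|m|$. Since $q\asymp z+d$, we get $|m'(z)|\lesssim\sup_{[-d,z]}|m|$. Gronwall's inequality gives $m=f=0$. ∎

Expanding in a sine series, we conclude:

> $(\ast)$ If $\Sigma\cap\kappa_2\mathbb N=\emptyset$, the system $T_1=\dots=T_4=0$ has no nonzero solution in $H^2\times H^1$ that is odd in $y$.

The coefficient of $w$ in $T_2$ vanishes on the bed, so errors in $T_2$ must be measured in a suitable norm. Define
$$\|v\|_*=\inf\{\|r_1\|_1+\|r_2\|_2:\ v=(z+d)r_1+r_2\}.$$
Then $\|v\|_1\lesssim\|v\|_*\le\|v\|_2$. Multiplication by $H^2$ functions, averaging in $x$, and $\partial_x^{-1}\Pi$ are bounded in this norm.

We use Hardy's inequality: if $v=0$ on the bed, then $\|v/(z+d)\|_j\lesssim\|v\|_{j+1}$. It follows from Minkowski's inequality applied to $v/(z+d)=\int_0^1v_z(\cdot,-d+t(z+d))\,dt$. In particular,
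$$\|v_1v_2\|_*\lesssim\|v_1\|_3\|v_2\|_1\qquad\text{if }v_1=0\text{ on the bed}.\tag{12}$$

**Lemma 11.** Take symmetric solutions converging to the shear flow, normalised so that $F\to F^0$ in $H^3$. Put
$$w=\gamma_y,\qquad\psi=F_2,\qquad\phi=2\,\overline{\psi\cos kx},\qquad\delta=\|F_y\|_1+\|w\|_1 .$$
Then $[\zeta_y]_1=o(\delta)$, $\|\psi\|_2\lesssim\delta$, and
$$\|F_y-\nabla(\phi\cos kx)\|_1=o(\delta),\tag{13}$$
$$\|T_1\|_0+\|T_2\|_*+\|T_3\|_{H^{1/2}}+\|T_4\|_{H^{1/2}}=o(\delta).\tag{14}$$
Here $o(\delta)$ means at most $\delta$ times a quantity tending to zero.

*Proof.* Note that $\epsilon\to0$ and $[\zeta]_3\to0$.

*Step 1: the displacement.* By (5), $[\zeta_y]_1\lesssim|\epsilon|\delta+\|h_y\|_{H^{1/2}}$. By (8) and Lemma 8,
$$\|h_y\|_{H^{1/2}}\lesssim\epsilon^2\delta+\|\zeta\|_3\|\zeta_y\|_1.$$
Absorbing the last term gives $[\zeta_y]_1+\|h_y\|_{H^{1/2}}=o(\delta)$.

*Step 2: $T_1,T_3,T_4$.* The first identity in (9) gives
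$$\partial_j\psi-\partial_yF_j=F_y\cdot\partial_j\zeta-\partial_jF\cdot\zeta_y.$$
Hence $\|F_y-\nabla\psi\|_1=o(\delta)$. Since $\bar\psi=0$, it follows that $\|\psi\|_2\lesssim\delta$.

Differentiating (7) in $y$ and using Lemma 8, we get
$$L_{\gamma_0}F_y+\big(0,\operatorname{div}(wF^0),wF_3^0|_{z=0}\big)=o(\delta)\quad\text{in }\mathcal Y^1 .$$
The second term contains only the $x$-harmonic $k$. So the other harmonics of $F_y$ are together $o(\delta)$ in $H^1$, which proves (13). The harmonic $k$ gives the bounds for $T_1$ and $T_4$. The bound for $T_3$ follows from (13), since $\partial_yF_3=0$ on the bed.

*Step 3: an identity along level curves of $\gamma$.* Let $D=\gamma_z\partial_y-\gamma_y\partial_z$, $Y=DF$ and $Z=\partial_x^{-1}Y$. Then
$$\|Y\|_2\to0,\qquad\|Y\|_1\lesssim\delta,\qquad\|Y-\gamma_0'\nabla\psi+wF^0_z\|_1+\|D\tilde h\|_1=o(\delta).\tag{15}$$
Because $D\gamma=0$, we have $D\Phi=\gamma_ze_2+(D\tilde h-w)e_3+\epsilon\gamma KY$. By (9), $Y\cdot\Phi_x=F_x\cdot D\Phi$. Integrating this identity in $x$ gives
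$$Z_1+\epsilon\gamma\,\Pi\big(F\cdot\partial_x^{-1}Z-Z\cdot\partial_x^{-1}F\big)=\gamma_z\psi+(D\tilde h-w)F_3 .\tag{16}$$

We estimate the two scalar products in $\|\cdot\|_*$, component by component.

- The first components contribute $O(\|Z_1\|_*)$. This is finite, as $Z\in H^2$.
- The second contribute $O(\|\psi\|_2\|Z\|_2)=O(\delta)$.
- The third contribute $O(\|Z\|_1)=O(\delta)$, by (12).

By (12) and (15), the right side of (16) equals $\gamma_0'\psi-wF_3^0+o(\delta)$ in $\|\cdot\|_*$, and is $O(\delta)$. Since $\epsilon\to0$, we obtain $\|Z_1\|_*\lesssim\delta$ and
$$\|Z_1-\gamma_0'\psi+wP'\cos kx\|_*=o(\delta).\tag{17}$$

*Step 4: $T_2$.* The second identity in (9) says $\overline{KF\cdot Y}=0$. By (17), (15) and (12), up to errors $o(\delta)$ in $\|\cdot\|_*$,
$$
\begin{aligned}
\overline{KF_1\,Y_1}&=\overline{(\partial_x^{-1}F_1)Z_1}=\tfrac12P(\gamma_0'\phi-P'w),\\
\overline{KF_2\,Y_2}&=0,\\
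\overline{KF_3\,Y_3}&=\tfrac1{2k^2}P'(\gamma_0'\phi_z-P''w).
\end{aligned}
$$
The right sides add up to $-PT_2$. ∎

### Proof of Theorem 1(b)

Suppose that solutions which are neither parallel nor two-dimensional converge to the shear flow. By Lemma 9, after passing to a subsequence and rescaling $\epsilon$, Lemma 11 applies. Far along the sequence, $\delta=0$ would give $\zeta_y=0$, $\gamma_y=0$ and $F_2=0$, so the solution would be two-dimensional. Thus $\delta>0$, and (13) gives $\delta\asymp\|\phi\|_2+\|w\|_1$.

Write $T_2=(z+d)r_1+r_2$ with $\|r_1\|_1+\|r_2\|_2=o(\delta)$. Then
$$aP'w=-k^{-2}b\gamma_0q\phi_z+(z+d)r_1+(r_2-b\gamma_0\phi).$$
The last bracket vanishes on the bed, because all other terms do. The function $aP'/(z+d)$ is smooth and positive on $[-d,0]$. Dividing by $z+d$ and using Hardy's inequality, we get
$$\|w\|_j\lesssim\|\phi\|_{j+1}+o(\delta),\qquad j=0,1.\tag{18}$$

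Next, substitute the identity
$$\gamma_0\phi_z+P'w=a^{-1}\gamma_0(\phi_z-b\phi)+a^{-1}T_2\tag{19}$$
into $T_1$ and $T_4$. This shows that $\phi$ solves a Neumann problem for the uniformly elliptic operator
$$\gamma_0\partial_y^2+\partial_z(a^{-1}\gamma_0\partial_z).\tag{20}$$
By (14) and (18) with $j=0$, its data are $O(\|\phi\|_1)+o(\delta)$ in $L^2\times H^{1/2}$. The $H^2$ estimate for this problem, together with (18) for $j=1$, gives $\delta\lesssim\|\phi\|_1$.

A subsequence of $(\phi,w)/\delta$ converges weakly in $H^2\times H^1$, and its first component converges strongly in $H^1$. The limit is therefore nonzero. It is odd in $y$, and by (14) it solves $T_1=\dots=T_4=0$. This contradicts $(\ast)$. ∎

### Proof of Theorem 2

Call a jointly smooth function *flat* if it vanishes to infinite order at $\tau=0$. By Taylor's theorem, flatness in $L^2$ implies flatness of all derivatives.

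If $\nabla\wp\circ\Phi$ is flat, then so is $\zeta_x$. By (5) and (10), the first alternative holds.

Otherwise $\nabla\wp\circ\Phi$ vanishes to a finite order $i$. By Lemma 9, its leading Taylor coefficient is $\alpha F^0$ with $\alpha\ne0$. Take $\epsilon=\alpha\tau^i$. Then $F$ is smooth in $\tau$, and Lemma 11 applies as $\tau\to0$.

Suppose $(F_y,w)$ vanishes to a finite order $j$. Then $\delta\asymp|\tau|^j$, and by (13) the pair $\tau^{-j}(\phi,w)$ converges strongly in $H^2\times H^1$ to a nonzero limit. By (14), this contradicts $(\ast)$.

So $\delta=O(|\tau|^j)$ for every $j$. By Lemma 11, $\zeta_y$, $\gamma_y$ and $F_2$ are flat. By (5), this gives the second alternative. ∎

## 5. Proof of Theorem 3

We work with functions of period $2\pi/\ell$ in $y$, with $F_2$ odd and $F_1,F_3,\gamma,h$ even in $y$. The target spaces carry the corresponding parities. Fix $n=r+2$. We will satisfy the first equation in (8) by prescribing $\gamma$ as a function of $E$.

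**Step 1: a family of profiles.** For $\beta\in C_c^\infty(-d,0)$ and small $\mu$, put $b_\mu=b+\mu\beta$. Let $P^\mu,q^\mu,a_\mu$ be the corresponding functions at wavenumber $k$. Define $U_\mu>0$ by
$$U_\mu'=b_\mu U_\mu,\qquad k^2U_\mu(0)^2=(g+\sigma k^2)q^\mu(0).$$
Then $U_0=U$, and (2) holds for every $U_\mu$. Let $(f_\mu,m_\mu)$ solve (3) for $U_\mu$, with data $(1,0)$ at the bed. The defect in the second condition of (4) is
$$S(\mu)=m_\mu(0)-\theta q^\mu(0)f_\mu(0),\qquad\theta=\frac{g+\sigma k^2}{g+\sigma(k^2+\ell^2)} .$$
We have $S(0)=0$, and hence $f_0(0)\ne0$.

The triple $(q,f,m)$ solves (3) together with $q'=2bq+k^2-q^2$. The derivative of the right side of this system with respect to $b$ is $(2q,\,qm/k^2,\,-k^2f/q)$. Variation of constants gives $S'(0)=\int\beta\,\Gamma\,dz$, where $\Gamma$ is continuous on $(-d,0]$ and independent of $\beta$. Using $m=\theta qf$ at $z=0$, we find
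$$\Gamma(0)=\Big[-\frac{k^2f}q-2\theta qf-\frac{\theta q^2m}{k^2}\Big]_{z=0}=-\frac{(k^2+\theta q(0)^2)^2}{k^2q(0)}f_0(0)\ne0 .$$
We fix $\beta$ so that $S'(0)\ne0$.

**Step 2: the functional relation.** Put $\gamma_\mu=U_\mu^{-2}$ and $F^\mu=\nabla(P^\mu\cos kx)$. The intensity $E_\mu$ of $F^\mu$ satisfies
$$E_\mu=\frac{((P^\mu)')^2+k^2(P^\mu)^2}{2k^2},\qquad E_\mu'=2a_\mu P^\mu(P^\mu)' .$$
Near the bed, $E_\mu=E_0$ and $\gamma_\mu$ is a constant multiple of $\gamma_0$. The function $U$ extends smoothly and evenly across the bed, hence so does $P$.

A smooth even function of $t$ is a smooth function of $t^2$ [Wh]. So $\gamma_\mu$ and $E_\mu$ are smooth functions of $\mu$ and $(z+d)^2$. The derivative of $E_\mu$ with respect to $(z+d)^2$ is positive, including at the bed. By the inverse function theorem,
$$\gamma_\mu=G_\mu(E_\mu),$$
where $G_\mu(E)$ is smooth in $(\mu,E)$ on a neighbourhood of $\{0\}\times E_0([-d,0])$. Choose a jointly smooth $W_\mu$ with $W_\mu'(E)=EG_\mu'(E)+\frac12G_\mu(E)$.

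**Step 3: the nonlinear map.** For $X=(F,\gamma,h,c)\in\mathcal X^n\times H^n\times H^{n-1/2}\times\mathbb R$, with $\zeta$ as in (5), define
$$
\mathcal F(X;\epsilon,\mu)=\begin{pmatrix}
L_\gamma F+\mathcal R(\zeta,\gamma)F\\
\gamma-cG_\mu(E)\\
h-\Lambda^{-1}\big[\epsilon^2cW_\mu(E)|_{z=0}+\sigma\overline{\mathcal C(\zeta)}\big]\\
\int_{z=-d}(F_1-F_1^0)\sin kx\,dx\,dy
\end{pmatrix}\in\mathcal Y^n\times H^n\times H^{n-1/2}\times\mathbb R .
$$
Put $X^\mu=(F^\mu,\gamma_\mu,0,1)$. By Lemma 8, $\mathcal F$ is smooth near $(X^0;0,0)$, and $\mathcal F(X^\mu;0,\mu)=0$.

A nearby zero with $\epsilon\ne0$ satisfies (7), and it satisfies (8) with $\bar p=\epsilon^2cW_\mu(E)$. It therefore gives a symmetric solution of (1). Since $\mathcal C$ is at least quadratic, the third equation implies $h=O(\epsilon^2)$. So a nearby zero with $\epsilon=0$ has $\zeta=0$, and gives a parallel solution with $\wp=0$.

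**Step 4: the linearisation.** Let $\mathcal L_\mu=\partial_X\mathcal F(X^\mu;0,\mu)$, acting on $(\dot F,w,\dot h,\dot c)$. Its third component is $\dot h$, so we may take $\dot h=0$. For $\mu=0$ the first two components are
$$L_{\gamma_0}\dot F+\big(0,\operatorname{div}(wF^0),wF_3^0|_{z=0}\big),\qquad w-\dot c\gamma_0-2G_0'(E_0)\overline{KF^0\cdot\dot F}.$$
We have $G_0'(E_0)=-b\gamma_0/(aPP')$. So for $\dot F=\nabla(\phi\cos kx)$ and $\dot c=0$, the second component equals $T_2/(aP')$. The same formulas hold for each $\mu$, with $U_\mu$ in place of $U$.

*$\mathcal L_0$ is Fredholm of index zero.* Dropping both $\dot c$ and the fourth component does not change the index. Neither does eliminating $w$ by the second component. Since curl is onto the first factor of $\mathcal Y^n$, we may then restrict to gradients $\dot F$.

On the $x$-harmonics other than $k$, the resulting operator is an isomorphism. On the harmonic $k$, (19) shows that it is the Neumann problem for (20) on $H^{n+1}$, up to compact terms. This has index zero. The same argument applies on the subspace of $y$-independent functions.

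*The kernel.* A kernel element has $\dot F=\nabla(\phi\cos kx)$. Expand $\phi$ and $w$ in the functions $\cos j\ell y$. By Lemma 10 and the maximality of $\ell$, the modes $j\ge2$ vanish and the mode $j=1$ contributes one dimension.

For $j=0$, the pair $(\phi,w-\dot c\gamma_0)$ solves $T_1=T_2=T_3=0$, because $\operatorname{div}(\gamma_0F^0)=0$. The fourth component gives $\phi(-d)=0$, so this pair vanishes by Lemma 10. The surface equation then reads $\dot c\gamma_0(0)P'(0)=0$, so $\dot c=0$.

Hence $\mathcal L_0$ is an isomorphism on $y$-independent functions. Its full kernel is spanned by $\Xi_0$, where
$$\Xi_\mu=\big(\nabla(\phi_\mu\cos kx\cos\ell y),\ w_\mu\cos\ell y,\ 0,\ 0\big)$$
and $(\phi_\mu,w_\mu)$ is obtained from $(f_\mu,m_\mu)$ by (11).

*Transversality.* Let $\mathbf e$ be the target vector whose only nonzero entry is $\cos kx\cos\ell y$, in the surface component of $\mathcal Y^n$. By Lemma 10,
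$$\mathcal L_\mu\Xi_\mu=U_\mu(0)^{-1}S(\mu)\,\mathbf e .\tag{21}$$
The vector $\mathbf e$ is not in the range of $\mathcal L_0$. Indeed, the $(k,\ell)$ mode of a preimage would satisfy $T_1=T_2=T_3=0$, and hence $T_4=0$, because $S(0)=0$. Differentiating (21) and using $S'(0)\ne0$, we get
$$(\partial_\mu\mathcal L_\mu)|_{\mu=0}\,\Xi_0\notin\operatorname{ran}\mathcal L_0 .\tag{22}$$

**Step 5: bifurcation.** We use the argument of [CR], with the extra parameter $\epsilon$. The implicit function theorem gives a smooth family $\hat X(\epsilon,\mu)$ of $y$-independent zeros of $\mathcal F$, with $\hat X(0,\mu)=X^\mu$. For $\Upsilon$ in a closed complement of $\mathbb R\Xi_0$, the map
$$(\Upsilon,\mu,\epsilon,s)\mapsto s^{-1}\mathcal F\big(\hat X(\epsilon,\mu)+s(\Xi_0+\Upsilon);\epsilon,\mu\big)$$
extends smoothly to $s=0$ and vanishes at the origin. By (22), its derivative in $(\Upsilon,\mu)$ there is an isomorphism. We obtain smooth functions $\Upsilon(\epsilon,s)$ and $\mu(\epsilon,s)$, vanishing at $(0,0)$, which give zeros of $\mathcal F$.

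The fields $\zeta$, $u\circ\Phi$ and $p$ depend smoothly on $(\epsilon,s)$ with values in $H^n\subset C^r$. By the inverse function theorem, $u,\wp,\eta$ are jointly $C^r$.

At $\epsilon=0$ we have $\eta=0$. Since $h=O(\epsilon^2)$, the surface equation gives
$$\partial_\epsilon\eta|_{\epsilon=0}=\gamma KF_3|_{z=0}=\Lambda^{-1}\partial_x^{-1}F_1|_{z=0}.$$
So at $(\epsilon,s)=(0,0)$,
$$\partial_\epsilon\eta=\frac{P(0)}{g+\sigma k^2}\cos kx_1,\qquad \partial_s\partial_\epsilon\partial_2\eta=-\frac{\ell\,U(0)f_0(0)}{g+\sigma(k^2+\ell^2)}\cos kx_1\sin\ell x_2 .$$
Both constants are nonzero. Moreover, $\partial_2\eta$ vanishes when $\epsilon=0$ and when $s=0$. Taylor's theorem and a rescaling of $\epsilon$ and $s$ give the stated expansions. ∎

## 6. Proof of Proposition 4

(i) If $U'\ge0$, then $a\ge1$. For the other condition, put $v=P'/U\ge0$. A direct computation gives
$$v'=k^2aP/U,\qquad v''=(k^2+U''/U)v .$$
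So $U''\ge-k^2U$ implies $v'\ge v'(-d)>0$.

(ii) We may assume $U'(-d)=0$. Let $(f,m)$ solve (3) with data $(1,0)$ at the bed and with $\ell^2=\nu\in\mathbb C$. The squares of the elements of $\Sigma$ are zeros of the entire function
$$\nu\mapsto(g+\sigma(k^2+\nu))m(0)-k^2U(0)^2f(0).$$
By (3), $\operatorname{Im}(mf^*)(0)=\operatorname{Im}\nu\int|f|^2$, where $f^*$ is the complex conjugate. At a non-real zero, (4) would give $\operatorname{Im}(mf^*)(0)/\operatorname{Im}\nu\le0$. So there are no non-real zeros, and the zeros are isolated.

If $a>0$, then $\ell\in\Sigma$ exactly when $0$ is an eigenvalue of the form
$$Q_\ell(f)=\int_{-d}^0\Big[\frac{f'^2}a+\Big(\ell^2+k^2-\frac{k^2b}q\Big)f^2\Big]dz-\frac{k^2U(0)^2f(0)^2}{g+\sigma(k^2+\ell^2)},\qquad f\in H^1(-d,0).$$
Each eigenvalue is continuous and strictly increasing in $\ell\ge0$, and tends to $+\infty$.

For $\ell=0$, the pair $(f,m)=(P'/U,\,k^2P/U)$ solves (3), with $f(-d)=0$ and $f>0$ on $(-d,0]$. By Jacobi's criterion, $Q_0\ge0$ on $H_0^1$, which has codimension two in $H^1$. So only the two lowest eigenvalues can vanish for $\ell>0$, each at most once.

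(iii) Again we may assume $U'(-d)=0$. We use (2), the relation $(\gamma_0q)'=\gamma_0(k^2-q^2)$, and the algebraic identity
$$\frac{(\phi'-b\phi)^2}a-\frac{k^2b}q\phi^2=\phi'^2-\frac b{k^2aq}(q\phi'+k^2\phi)^2 .$$
Together they give
$$Q_0(\phi/U)=\int_{-d}^0\gamma_0(\phi'-q\phi)^2\,dz-\int_{-d}^0\frac{\gamma_0b}{k^2aq}(q\phi'+k^2\phi)^2\,dz .$$
If $b\le0$, then $Q_0\ge0$, so $\Sigma=\emptyset$. If $b\ge0$, then $Q_0(P/U)<0$ because $b\not\equiv0$. The lowest eigenvalue then vanishes at some $\ell>0$.

(iv) Put $\Theta(\kappa)=(g+\sigma\kappa^2)q_\kappa(0)/(\kappa^2U(0)^2)$. From $\gamma_0(0)P_\kappa'(0)=\kappa^2\int\gamma_0P_\kappa$ we get $\Theta(0+)=g\int\gamma_0<1$. Also $\Theta(\kappa)\to\infty$ as $\kappa\to\infty$. So $\Theta=1$ has a largest root $k$, and $\Theta>1$ on $(k,\infty)$.

Every point $(jk,l)\ne(k,0)$ of $k\mathbb N\times\kappa_2\mathbb N_0$ has length $\kappa>k$. Hence
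$$(g+\sigma\kappa^2)q_\kappa(0)>\kappa^2U(0)^2\ge(jk)^2U(0)^2,$$
and the point is not in $N$. ∎
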